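\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary bound for the double slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that ribbon knots can have arbitrarily large double slice genus. Cutting a handlebody along the equator of the 4-sphere, we obtain the signature bound of Orson and Powell from one Mayer-Vietoris sequence in ordinary homology. In a separate argument, we also improve the estimate for Chen's original examples.
\end{abstract}
\maketitle

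\section{Introduction}
Write $S^4=D_+\cup_{S^3}D_-$ as the union of two 4-balls, and call a smooth closed surface in $S^4$ \textit{unknotted} when it is the boundary of an embedded orientable handlebody. Every knot in $S^3$ is a cross-section of some unknotted surface, and those for which a sphere suffices are called \textit{doubly slice}. Livingston and Meier proposed to record the genus that is needed in general \cite{LM15}.

\begin{defn}
The double slice genus $g_{ds}(K)$ of a knot $K$ is the least genus of an unknotted surface that meets $S^3$ transversally in $K$.
\end{defn}

Each half of such a surface has genus at least the slice genus $g_4(K)$, so $g_{ds}(K)\geq 2g_4(K)$. Chen showed that there is no bound in the other direction.

\begin{thm}[Theorem 1.2 of \cite{Che21}]\label{main}
For every $n\in\mathbb{N}$ there is a ribbon knot $K_n$ with $g_{ds}(K_n)\geq n$.
\end{thm}

Chen's proof combines the homology of the two-fold branched cover with its Casson-Gordon invariants. Orson and Powell then observed that the theorem follows from an inequality for the Levine-Tristram signatures $\sigma_\omega$, because these need not vanish for a slice knot when $\omega$ is a root of the Alexander polynomial (cf.\ \cite{CL04, Lev89}).

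\begin{thm}[Theorem 1.1 of \cite{OP21}]\label{bound}
For every knot $K$ and every unit complex number $\omega\neq 1$, we have $|\sigma_\omega(K)|\leq g_{ds}(K)$.
\end{thm}

To prove it, they identify $\sigma_\omega(K)$ with a signature defect of the zero-surgery on $K$, build two 4-manifolds bounded by this 3-manifold, and count dimensions in twisted homology using duality and universal coefficients over $\mathbb{C}[t^{\pm1}]$. Twisted homology is also the tool in the extension to links by Conway and Orson \cite{CO22}. Recently Kim and Kim obtained a further proof of Theorem \ref{main}, along with generalizations, from $L^2$-signatures \cite{KK26}.

In this paper we prove both theorems directly from the definition of the Seifert form. No covering space, twisted coefficients or 4-manifold signature is involved, and the only result quoted from knot theory is that $\sigma_\omega$ is a knot invariant. The equator cuts a genus $g$ handlebody into two pieces along a surface $F$. The Seifert form vanishes on the cycles of $F$ that bound in the upper piece, and also on those that bound in the lower piece. These two subspaces together span a subspace of codimension at most $g$, and this forces the signature to be at most $g$ in absolute value.

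For $g=0$ this is Sumners' argument that a doubly slice knot has a hyperbolic Seifert form \cite{Sum71}; see Proposition 2.2 of \cite{LM15} for the consequence for signatures, and Section 5 of \cite{CO22} for doubly slice links. What we add is the observation that, once one stops asking for a direct sum decomposition, the argument works in every genus.

As in \cite{OP21}, the knots obtained this way differ from those of \cite{Che21}. The latter are connected sums of the stevedore knot $6_1$, all of whose Levine-Tristram signatures vanish, and Chen proves $g_{ds}(\#_{110n}6_1)\geq n$. Although it is not needed for Theorem \ref{main}, we show that this estimate also has a short proof, with a better constant.

\begin{thm}\label{stevedore}
If $\#_nL(9,4)$ embeds smoothly in $\#_gS^2\times S^2$, then $g\geq n/26$. In particular, $g_{ds}(\#_n6_1)\geq n/26$.
\end{thm}

Theorem \ref{bound} is proved in Subsections 2.1--2.2, and Theorem \ref{main} in Subsection 2.3. Section 3, which is independent of these proofs, treats Theorem \ref{stevedore}.

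\section{The lower bound from Seifert forms}
We record two simple lemmas in Subsection 2.1, apply them to the cross-section of a handlebody in Subsection 2.2, and build the knots $K_n$ in Subsection 2.3. Homology has integer coefficients unless others are displayed.

\subsection{Signatures of Seifert forms}
The Seifert form of a compact oriented surface $F\subset S^3$ is the bilinear form $V(x,y)=\lk(x,y')$ on $H_1(F)$, where $y'$ is the positive push-off of $y$. A unit complex number $\omega\neq1$ gives a possibly degenerate Hermitian form
$$h_\omega=(1-\omega)V+(1-\bar\omega)V^T$$
on $H_1(F;\mathbb{C})$. If $F$ is connected and $\partial F=K$, the signature of $h_\omega$ depends only on $K$ and $\omega$ (see Chapter 8 of \cite{Lic97}), and is denoted by $\sigma_\omega(K)$. It is additive under connected sum, as one sees by taking the boundary sum of Seifert surfaces.

The cross-section of a handlebody may have closed components. These do no harm.

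\begin{lem}\label{closed}
Let $F\subset S^3$ be a compact oriented surface with $\partial F=K$, not necessarily connected. Then $\sign h_\omega=\sigma_\omega(K)$.
\end{lem}
\begin{proof}
Let $F_0$ be the component containing $K$. If $F\neq F_0$, choose an arc with interior in $S^3-F$ that joins $F_0$ to some closed component $S$. Its end on $F_0$ can be moved to either side of $F_0$ by sliding it around the edge $K$, so we may assume that tubing along the arc respects orientations. Tubing replaces $F_0\sqcup S$ by $F_0\#S$. Curves that form a basis of $H_1(F)$ and avoid the feet of the tube form a basis for the new surface, and their linking numbers are unchanged. After finitely many steps we reach a connected surface with the same Seifert matrix.
\end{proof}

\begin{lem}\label{linear}
Let $h$ be a Hermitian form on a finite-dimensional complex vector space, and suppose $h$ restricts to zero on each of two subspaces $L_+$ and $L_-$. Then $|\sign h|$ is at most the codimension of $L=L_++L_-$.
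\end{lem}
\begin{proof}
Shrinking $L_-$, we may assume $L=L_+\oplus L_-$. The automorphism $x_++x_-\mapsto x_+-x_-$ carries $h|_L$ to $-h|_L$, so $h|_L$ has signature zero. Restricting a Hermitian form to a hyperplane lowers each of its positive and negative indices by $0$ or $1$, and so changes the signature by at most one. The lemma follows.
\end{proof}

\subsection{Double slice genus and the Seifert form}
\begin{proof}[Proof of Theorem \ref{bound}]
Let $H\subset S^4$ be a handlebody of genus $g$ whose boundary meets $S^3$ transversally in $K$. After a small perturbation away from $\partial H$, all of $H$ is transverse to $S^3$. Put $F=H\cap S^3$ and $H_\pm=H\cap D_\pm$, and let $L_\pm$ be the kernel of the map $i_\pm\colon H_1(F)\to H_1(H_\pm)$ induced by inclusion.

Since $H$ is two-sided and transverse to $S^3$, a partition of unity gives a vector field on $S^4$ that is tangent to $S^3$ and transverse to $H$. Its flow for a short time preserves $D_+$ and $D_-$, and moves $H$ to a disjoint copy $H'$. Orient $F$, and with it $K=\partial F$, so that this flow is the positive push-off.

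First, \emph{the Seifert form vanishes on $L_+$ and on $L_-$.} Indeed, if $x,y\in L_+$, then $x$ bounds a 2-chain in $H\cap D_+$ and $y'$ bounds one in $H'\cap D_+$. These are disjoint chains in a 4-ball, so $\lk(x,y')=0$. The same applies to $L_-$.

Second, \emph{$L_++L_-$ contains the kernel of $H_1(F)\to H_1(H)\cong\mathbb{Z}^g$.} To see this, consider the Mayer-Vietoris sequence
$$H_1(F)\xrightarrow{(i_+,i_-)}H_1(H_+)\oplus H_1(H_-)\longrightarrow H_1(H).$$
If $x$ lies in that kernel, then $(i_+x,0)$ maps to zero, and hence equals $(i_+y,i_-y)$ for some $y\in H_1(F)$. Thus $x-y\in L_+$ and $y\in L_-$.

Therefore $h_\omega$ vanishes on each of $L_+\otimes\mathbb{C}$ and $L_-\otimes\mathbb{C}$, and their sum has codimension at most $g$ in $H_1(F;\mathbb{C})$. Lemmas \ref{closed} and \ref{linear} give $|\sigma_\omega(K)|\leq g$.
\end{proof}

\begin{rmk}
Smoothness was used only to obtain transversality and a push-off. In the locally flat category these are provided by Sections 9.3 and 9.5 of \cite{FQ90}, and the rest of the proof is the same.
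\end{rmk}

\subsection{Proof of Theorem \ref{main}}
Let $\omega=e^{\pi i/3}$. It suffices to find one ribbon knot $J$ with $\sigma_\omega(J)=1$, for then $K_n=\#_nJ$ is ribbon and $g_{ds}(K_n)\geq\sigma_\omega(K_n)=n$ by Theorem \ref{bound}. One may take $J=8_{20}$ as in \cite{OP21}. To avoid relying on knot tables, we construct such a knot by hand.

Draw the standard genus two Seifert surface of the unknot as a disk with two pairs of bands $\alpha_1,\beta_1$ and $\alpha_2,\beta_2$, so that the disk together with $\alpha_1$ and $\alpha_2$ lies in a plane. We keep this planar part fixed and re-embed $\beta_1$ and $\beta_2$. However this is done, the boundary knot is obtained from a three-component unlink by joining the components with two bands, and hence is ribbon.

In the basis given by the suitably oriented cores of $\alpha_1,\alpha_2,\beta_1,\beta_2$, the Seifert matrix has $2\times2$ blocks
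$$V=\begin{bmatrix}0&B\\ B^T-I&C\end{bmatrix},\qquad C=C^T.$$
Passing $\beta_j$ through $\alpha_i$ changes $B_{ij}$ by $\pm1$, passing $\beta_1$ through $\beta_2$ changes $C_{12}=C_{21}$ by $\pm1$, and a full twist in $\beta_j$ changes $C_{jj}$ by $\pm1$. Both signs are available, and the other entries of $B$ and $C$ are unaffected. So there is a ribbon knot $J$ with
$$B=\begin{bmatrix}0&-1\\1&1\end{bmatrix},\qquad C=I.$$
The eigenvalues of $B$ are $\omega$ and $\bar\omega$, so $N=B-\omega I$ has rank one. As $\omega+\bar\omega=1$, we have
$$h_\omega=\bar\omega V+\omega V^T=\begin{bmatrix}0&N\\N^*&I\end{bmatrix},\quad\text{which is congruent to}\quad\begin{bmatrix}-NN^*&0\\0&I\end{bmatrix}.$$
Hence $\sigma_\omega(J)=2-1=1$, and Theorem \ref{main} is proved.\qed

\begin{rmk}
Let $T_m$ be the connected sum of $m$ right-handed trefoils. Then $K_n\#T_m$ is concordant to $T_m$, so it has slice genus $m$, while $g_{ds}(K_n\#T_m)\geq n-2m$ by Theorem \ref{bound}. This recovers the remark in \cite{Che21} that $g_{ds}$ is unbounded among knots of any fixed slice genus.
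\end{rmk}

\section{A bound for sums of the stevedore knot}
Here we prove Theorem \ref{stevedore}. The topological tools are those of \cite{Che21}, and their use in embedding problems goes back to \cite{GL83}. The saving comes from using only characters of order three and averaging over them, as one does to find the mean weight of a linear code.

\subsection{Casson-Gordon invariants of order three}
Let $X$ be a compact oriented 4-manifold with boundary $Y$, and let $\phi\colon H_1(X)\to\mathbb{Z}_3$ be a character with associated three-fold cover $\widetilde X$. Write $\bar\sigma(X,\phi)$ for the signature of the intersection form on the $e^{2\pi i/3}$-eigenspace of $H_2(\widetilde X;\mathbb{C})$. We quote three facts.
\begin{enumerate}[(i)]
\item The difference $\sigma(Y,\phi)=\bar\sigma(X,\phi)-\sigma(X)$ is the Casson-Gordon invariant of $Y$ and the restricted character \cite{CG78}. This invariant is defined for every character of $H_1(Y)$, vanishes for the trivial one, and is additive under connected sum.
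\item The eigenspace has dimension at most $\dim H_2(X;\mathbb{Z}_3)$ (Proposition 1.4 of \cite{Gil81}).
\item If $Y$ is integral surgery on an oriented link $L$ with linking matrix $\Lambda$, and $\phi\colon H_1(Y)\to\mathbb{Z}_3$ takes the same nonzero value on all meridians, then, up to an overall sign convention,
$$\sigma(Y,\phi)=\sigma_{e^{2\pi i/3}}(L)-\sign\Lambda+\frac49\sum_{i,j}\Lambda_{ij}$$
(Lemma 3.1 of \cite{CG78}, Theorem 3.6 of \cite{Gil81}).
\end{enumerate}

With a suitable orientation, $L(9,4)$ is surgery on the positive Hopf link with framings $2$ and $5$. Both nontrivial characters to $\mathbb{Z}_3$ are as in (iii), and both have invariant $-1-2+4=1$. Now let $Y=\#_nL(9,4)$, and let $e_1,\dots,e_n$ generate the summands of $H_1(Y)\cong(\mathbb{Z}_9)^n$. By additivity,
\begin{equation}\label{weight}
\sigma(Y,\phi)=\#\{j\mid\phi(e_j)\neq0\}\qquad\text{for every }\phi\colon H_1(Y)\to\mathbb{Z}_3.
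\end{equation}

\subsection{Proof of Theorem \ref{stevedore}}
An embedded copy of $Y$ separates $\#_gS^2\times S^2$ into two pieces $X$ and $X'$, and there is an exact sequence
$$0\to H_2(X)\oplus H_2(X')\to\mathbb{Z}^{2g}\to H_1(Y)\to H_1(X)\oplus H_1(X')\to0.$$
Thus $b_2(X)\leq2g$, the map $\iota\colon H_1(Y)\to H_1(X)$ is onto, and we may name the pieces so that $\dim H_1(X;\mathbb{Z}_3)\leq n/2$. The universal coefficient theorem gives $\dim H_2(X;\mathbb{Z}_3)\leq 2g+n/2$. Also $|\sigma(X)|\leq g$, since definite subspaces of the ambient intersection form have dimension at most $g$. By (i) and (ii),
\begin{equation}\label{upper}
|\sigma(Y,\phi\circ\iota)|\leq 3g+n/2\qquad\text{for every }\phi\colon H_1(X)\to\mathbb{Z}_3.
\end{equation}

Let $Z=\{j\mid\iota(e_j)\in3H_1(X)\}$. We claim $|Z|\leq 2g$. For $j\in Z$, surjectivity of $\iota$ gives an element $f_j=e_j-3x_j$ of $\ker\iota$, and $f_j=\partial c_j$ for some $c_j\in H_2(X,Y)$. This last group has rank $b_2(X)\leq 2g$. So if $|Z|>2g$, there are integers $m_j$ with no common factor such that $c=\sum_{j\in Z}m_jc_j$ is torsion. Pick $k\in Z$ with $3\nmid m_k$, and let $\lambda$ be the linking form of $Y$. Up to sign, $\lambda(\partial c,\partial c_k)$ is the rational intersection number $c\cdot c_k$ modulo $\mathbb{Z}$, which is zero. On the other hand, the $e_j$ are orthogonal, $\lambda(e_k,e_k)$ has order $9$, and $9H_1(Y)=0$, so
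$$3\lambda(\partial c,\partial c_k)=3\sum_{j\in Z}m_j\lambda(f_j,f_k)=3m_k\lambda(e_k,e_k)\neq0.$$
This contradiction proves the claim.

For each $j\notin Z$, exactly two thirds of the characters $\phi\colon H_1(X)\to\mathbb{Z}_3$ are nonzero on $\iota(e_j)$. Averaging (\ref{weight}) over all $\phi\circ\iota$ and comparing with (\ref{upper}), we get
$$\frac23(n-2g)\leq3g+\frac n2,$$
that is, $n\leq26g$.

Finally, the two-fold branched cover of $S^3$ along $\#_n6_1$ is $\pm Y$, and that of $S^4$ along an unknotted surface of genus $g$ is $\#_gS^2\times S^2$ (cf.\ \cite{McD19}). Hence $g_{ds}(\#_n6_1)\geq n/26$.\qed

\begin{rmk}
The manifolds $\#_nL(9,4)$ bound spin rational homology balls, namely the two-fold covers of the 4-ball branched along ribbon disks. So Theorem \ref{stevedore} gives such manifolds with arbitrarily large embedding number in the sense of \cite{AGL17}, as asked for at the end of Section 2 of \cite{Che21}.
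\end{rmk}

\end{document}
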